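\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\title{Pivoting in Almost Linear Time:\\ Data Structures for Tall Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pivot of the simplex method reads one row and one column of a tableau and then adds a rank-one matrix to it. The same step drives data structures for the matrix inverse and for matrix formulas. On an $n\times d$ matrix with $n\ge d$ it takes $O(nd)$ time when done directly. The classical technique of delaying updates and applying them in batches gives about $n\sqrt d$, and gives no more even if matrix multiplication takes linear time.

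We show that for every $\eps>0$ the step can be performed in worst-case time $O(nd^{\eps})+\mathrm{poly}(d)$, deterministically and over any field. A column has $n$ entries, so for sufficiently tall matrices this is optimal up to the factor $d^\eps$. The same bound follows for each pivot of the simplex method on a dense linear program, and for maintaining any fixed formula whose matrices have at most $d$ columns. For square matrices the method gives $O(n^{1.475})$ time.

The data structure stores sums of entries, arranged so that any one column can be recovered from the sums and a small fraction of the rows. The main ingredient is an arrangement that makes this fraction almost as small as the application requires while using only polynomially many rows.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Many iterative algorithms spend most of their time on one task. They hold a matrix $T$, look at a row and a column of it, and then add a rank-one matrix to $T$. In the simplex method and in Gaussian elimination this is a pivot. When $T$ is the inverse of a changing matrix, it is the Sherman--Morrison identity. Van den Brand \cite{Bra21} showed that maintaining any matrix formula reduces to maintaining an inverse, so the cost of this task governs a large class of data structures.

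Suppose $T$ has $n$ rows and $d\le n$ columns. If all updates and queries are known in advance, they can be grouped into matrix products. When $n$ is a large enough power of $d$, rectangular matrix multiplication computes such products in almost linear time \cite{LR83}. An iterative algorithm, however, chooses its next column only after it has seen the current one. The standard remedy \cite{BM98,San04,BNS19} collects $r$ updates before applying them to $T$. This costs at least $nd/r$ per update, and a column query pays $nr$ for the pending updates. Thus one of the two operations takes $n\sqrt d$ time, however fast matrices can be multiplied.

We show that for tall matrices almost all of this loss can be avoided.

\begin{theorem}\label{thm:tall}
For every field $\F$ and every $0<\eps\le1$ there are a constant $C=O(\eps^{-3})$ and a deterministic data structure that reads a matrix $T\in\F^{n\times d}$ in $O(nd)$ time and then supports the following operations.
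\begin{itemize}[nosep]
\item \textsc{Update}$(y,z)$: set $T\leftarrow T+yz^\top$ for given $y\in\F^n$ and $z\in\F^d$.
\item \textsc{Column}$(j)$: return the $j$-th column of $T$.
\item \textsc{Row}$(i)$: return the $i$-th row of $T$.
\end{itemize}
The first two take $O(nd^\eps+d^C)$ time and the third takes $O(d^2)$ time, all in the worst case.
\end{theorem}

Reading an update or writing a column already takes $\Omega(n)$ time. For $d=n^\delta$ with small constant $\delta$, the theorem replaces the bound $n^{1+\delta/2}$ by $n^{1+O(\delta^{4/3})}$. It has the following consequences, which we prove in Section~\ref{sec:applications}.
\begin{enumerate}[label=\Roman*,nosep]
\item Every fixed matrix formula whose matrices have at most $n$ rows and $d$ columns can be maintained under row updates and column queries in $O(nd^\eps)+\mathrm{poly}(d)$ time.
\item A simplex pivot on a dense linear program with $n$ variables and $d$ equations takes $O(nd^\eps)+\mathrm{poly}(d)$ time. This includes computing all $n$ reduced costs exactly.
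\item The same time suffices to maintain $d$ columns of the inverse of an $n\times n$ matrix while entries of the corresponding $d$ rows change.
\end{enumerate}

\paragraph{Square matrices}
The constant $C$ is large, and Theorem~\ref{thm:tall} says nothing for $n=d$. Removing the term $d^C$ would prove that the matrix multiplication exponent $\omega$ is $2$ (Section~\ref{sec:fine}). We do not settle the square case, but our construction does go below $n^{3/2}$.

\begin{theorem}\label{thm:square}
For $n=d$, all three operations can be supported deterministically in $O(n^{1.475})$ worst-case time, after $O(n^2)$ preprocessing.
\end{theorem}

This is then also the time per simplex pivot. The bound in \cite{Bra21} is $O(n^{1.529})$, which becomes $n^{1.5+o(1)}$ with the recent bounds on matrix multiplication \cite{Ope26,Uzn26,ABZ26}.

\paragraph{Earlier work}
Van den Brand, Nanongkai and Saranurak \cite{BNS19} introduced the hinted matrix-vector conjectures, which state that delaying updates is optimal for square matrices. Alman and Vassilevska Williams \cite{AV26} refuted them for thin products. For $r<n^{1/18}$ they preprocess an $n\times r$ and an $r\times n$ matrix in time $O(n^2/r^{0.063})$ and return a column of the product in time $O(nr^{0.437})$. The preprint \cite{Sub26} reaches inner dimension $\sqrt n$ and obtains dynamic matrix inverse with update time below $n^{3/2}$ and entry query time below $\sqrt n$. So Theorem~\ref{thm:square} is not the first bound below $n^{3/2}$, and we have not compared its exponent with that of \cite{Sub26}. Those works also speed up queries for single entries, which we do not.

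Theorem~\ref{thm:tall} does not follow from such results by cutting $T$ into squares. A bound of $d^{1+c}$ for $d\times d$ matrices gives $nd^c$ in this way, and necessarily $c\ge\omega-2$.

\paragraph{Technique}
A batch of $r$ updates is a product $XY$ with inner dimension $r$. We partition the $nd$ entries of $XY$ into classes of size $d/r$ and store only the $nr$ class sums. To recover an entry of column $j$, we subtract the other members of its class from the sum. We choose the classes so that, over the whole column, these other members lie in only about $n/r$ rows. The query therefore needs only about $n$ entries of $X$.

Storing sums whose other terms can be cancelled is the idea of coded caching, due to Maddah-Ali and Niesen \cite{MN14}. Partitions of this kind are closely related to placement delivery arrays \cite{YCTC17} and to decompositions of dense graphs into induced matchings \cite{AMS12,STD17}. The scheme of \cite{MN14} has the trade-off we need, but uses exponentially many rows. The graphs of \cite{AMS12} have polynomial size, but a much weaker trade-off. Lemma~\ref{lem:pattern} loses only a factor $d^\eps$ and uses $d^{O(1/\eps)}$ rows. We do not know this construction from the literature.

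A tall matrix contains many copies of a partition of polynomial size. Computing the sums and answering a query then both amount to applying one linear map to many vectors, which is a rectangular matrix product.

\section{Preliminaries}

\paragraph{Notation and model}
Let $[n]=\{1,\dots,n\}$, let $e_j$ be the $j$-th unit vector, and let $M_{I,J}$ be the submatrix of $M$ with rows $I$ and columns $J$. A star in place of $I$ or $J$ stands for all indices. The field $\F$ is arbitrary but fixed. Time counts field operations and operations on indices of logarithmic length. We make no claims about bit complexity or numerical stability. Hidden constants may depend on $\F$ and $\eps$, and $\tilde O$ also hides logarithmic factors.

\paragraph{Matrix multiplication}
Let $\omega(a,b,c)$ be the least number such that an $n^a\times n^b$ and an $n^b\times n^c$ matrix can be multiplied in $O(n^{\omega(a,b,c)+\eta})$ time for every $\eta>0$. This function is symmetric and convex \cite{LR83}, and $\omega=\omega(1,1,1)$. The bound $\omega\le9/4$ of \cite{Ope26} has the following rectangular form.

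\begin{fact}[{\cite[Theorem 1.2]{ABZ26}, see also \cite{Uzn26}}]\label{fact:mm}
Over every field and for $a\ge b\ge c>0$,
\[
\omega(a,b,c)\le
\begin{cases}
a+b&\text{if } c(a+b)\le ab,\\[2pt]
\dfrac{(ab+bc+ca)^2}{4abc}&\text{otherwise.}
\end{cases}
\]
\end{fact}

\begin{lemma}\label{lem:batch}
Let $0<\eta\le1$ and $c=\lceil1/\eta\rceil$. A given matrix with at most $N$ rows and at most $N$ columns can be applied to $m$ given vectors in $O((m+N^c)N^{1+\eta})$ time.
\end{lemma}

\begin{proof}
Fact~\ref{fact:mm} gives $\omega(c,1,1)\le c+1+1/(4c)<c+1+\eta$. Process the vectors in $\lceil m/N^c\rceil$ groups of at most $N^c$.
\end{proof}

Lotti and Romani \cite{LR83} proved that $\omega(c,1,1)-(c+1)$ tends to zero, which gives Lemma~\ref{lem:batch} with some larger $c=c(\eta)$. That suffices for Theorem~\ref{thm:tall}, apart from the estimate $C=O(\eps^{-3})$.

\paragraph{Matrix formulas}
As in \cite{Bra21}, a matrix formula is a rooted tree. Its leaves are constant matrices or distinct input matrices, and its inner nodes add, subtract, multiply or invert matrices of matching dimensions. It is \emph{executable} on an input if it inverts only non-singular matrices. We use the following reduction.

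\begin{fact}[{\cite[Theorem 3.1]{Bra21}}]\label{fact:formula}
Let $f$ be a matrix formula and let $m$ be the sum of the numbers of rows and columns over all its nodes. In $O(m^2)$ time one can construct index sets $I,J$ and a square block matrix $M$ of dimension at most $m$, in which each input of $f$ is one block and all other blocks are constant. Whenever $f$ is executable, $M$ is non-singular and $f=(M^{-1})_{I,J}$.
\end{fact}

\section{Querying Columns of a Product}\label{sec:product}

The core of both theorems is a static problem. A \emph{product structure} preprocesses two matrices $X\in\F^{n\times r}$ and $Y\in\F^{r\times d}$. Given a query $j\in[d]$, it returns the column $XYe_j$. We show that for large $n$ the preprocessing can be almost as fast as reading $X$, and a query almost as fast as writing the answer.

\begin{theorem}\label{thm:static}
For every $0<\eps\le1$ there is a constant $C=O(\eps^{-3})$ such that, for all $n$ and $r\le d$, there is a product structure with preprocessing time $O(nrd^\eps+d^C)$ and query time $O(nd^\eps+d^C)$.
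\end{theorem}

A small example shows the mechanism. Let $Z$ consist of $d$ rows of $X$, so that $P=ZY$ is square. Store the symmetric matrix $S=P+P^\top$, which takes about half the space of $P$. Then
\[
Pe_j=Se_j-(e_j^\top ZY)^\top,
\]
and the last term depends on only one row of $Z$. To save a larger factor than $2$, we sum over larger classes.

\begin{definition}\label{def:pattern}
Let $R$ be a finite set. A \emph{$(g,h)$-pattern} on $R\times[k]$ is a partition of $R\times[k]$ into classes of size $g$, together with sets $H_1,\dots,H_k\subseteq R$ of size at most $h$, such that the following holds. If $(i,j)$ and $(i',j')$ are distinct members of the same class, then $i'\in H_j$.
\end{definition}

Write $K(i,j)$ for the class of $(i,j)$. For a matrix $P\in\F^{R\times k}$ and a class $K$, let $S_K$ be the sum of the entries of $P$ in $K$. Then
\begin{equation}\label{eq:decode}
P_{i,j}=S_{K(i,j)}-\sum_{(i',j')\in K(i,j)\setminus\{(i,j)\}}P_{i',j'},
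\end{equation}
and all subtracted entries lie in the rows $H_j$.

\subsection{Constructing the Pattern}

\begin{lemma}\label{lem:pattern}
Fix an integer $a\ge2$ and let $\beta=\log_2(1+1/a)$. For every power of two $k$ and every integer $g\ge1$ there is a $(g,h)$-pattern on $R\times[k]$ that has $k^a$ classes and satisfies
\[
|R|=gk^{a-1},\qquad h\le|R|\cdot\frac gk\cdot k^{\beta}.
\]
It can be constructed deterministically in $\tilde O(g^2k^a)$ time.
\end{lemma}

The idea is to write the bits of the row index and the bits of the column index into one table. There are $g$ different ways of interleaving them, and pairs that produce the same table form a class. Two interleavings put the column bits in mostly different places. So most bits of the column index of one member appear in the row index of every other member, and few rows have this property.

\begin{proof}
Let $k=2^u$ and identify $[k]$ with $\{0,1\}^u$. Let $\Delta$ denote Hamming distance.

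\paragraph{Words}
For a fixed word $x\in[a]^u$ and a uniformly random $x'\in[a]^u$,
\[
\mathbb E\big[2^{-\Delta(x,x')}\big]
=\Big(\frac1a+\frac12\Big(1-\frac1a\Big)\Big)^u
=\Big(\frac{1+1/a}2\Big)^u=k^{\beta-1}.
\]
Choose words $x^1,\dots,x^g\in[a]^u$ in turn, each time minimizing $\sum_{s'<s}2^{-\Delta(x^{s'},x^s)}$ over $x^s$. Repetitions are allowed. The minimum is at most the average $(s-1)k^{\beta-1}$. Summing over ordered pairs gives
\begin{equation}\label{eq:words}
\sum_{s\ne s'}2^{-\Delta(x^s,x^{s'})}\le g^2k^{\beta-1}.
\end{equation}

\paragraph{Rows and classes}
A \emph{table} assigns a bit to each position in $[u]\times[a]$, so there are $k^a$ tables. For $s\in[g]$, call the $u$ positions $(\ell,x^s_\ell)$, $\ell\in[u]$, the \emph{holes} of $s$. Let $R$ be the set of pairs $(s,\psi)$, where $s\in[g]$ and $\psi$ assigns a bit to every position that is not a hole of $s$. Then $|R|=gk^{a-1}$.

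A row $(s,\psi)$ and a column $j\in\{0,1\}^u$ determine a table: complete $\psi$ by writing $j_\ell$ into the hole $(\ell,x^s_\ell)$ for each $\ell$. Two elements of $R\times[k]$ belong to the same class if they determine the same table. For each table and each $s$, exactly one choice of $\psi$ and $j$ produces that table. Hence there are $k^a$ classes, each of size $g$.

\paragraph{The sets $H_j$}
Let $H_j$ be the smallest set allowed by Definition~\ref{def:pattern}. Suppose $((s,\psi),j)$ and $((s',\psi'),j')$ are distinct and determine the same table. Then $s\ne s'$. If $x^s_\ell\ne x^{s'}_\ell$, the position $(\ell,x^s_\ell)$ is not a hole of $s'$, so $\psi'$ has the bit $j_\ell$ there. Thus $j$, $s$ and $s'$ fix $\Delta(x^s,x^{s'})$ bits of $\psi'$. By \eqref{eq:words},
\[
|H_j|\le\sum_{s\ne s'}k^{a-1}\,2^{-\Delta(x^s,x^{s'})}
\le k^{a-1}g^2k^{\beta-1}=|R|\cdot\frac gk\cdot k^\beta .
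\]

\paragraph{Construction time}
Each word is found by trying all $a^u\le k^a$ candidates. The sets $H_j$ are found by listing the ordered pairs in every class. Both steps take $\tilde O(g^2k^a)$ time in total.
\end{proof}

\subsection{Tall Matrices}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Pad with zeros so that $r\le d$ are powers of two. Set
\[
a=\lceil3/\eps\rceil,\qquad \eta=\frac{\eps}{2(a+1)},\qquad c=\lceil1/\eta\rceil,\qquad C=(a+1)(c+2).
\]
Then $C=O(\eps^{-3})$ and $\beta\le1/(a\ln2)\le\eps/2$. Take the pattern of Lemma~\ref{lem:pattern} with $k=d$ and $g=d/r$. It has $d^a$ classes, and
\begin{equation}\label{eq:sizes}
|R|\cdot r=d^a,\qquad |H_j|\cdot r\le|R|\,d^\beta\quad\text{for all }j.
\end{equation}
Cut $X$ into $m=\lceil n/|R|\rceil$ slices $Z_1,\dots,Z_m\in\F^{R\times r}$, padding the last one with zero rows. The product $XY$ consists of the matrices $Z_1Y,\dots,Z_mY$.

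\paragraph{Preprocessing}
Let $\Sigma$ be the map that sends $Z\in\F^{R\times r}$ to the vector of class sums of $ZY$. It is linear and depends only on $Y$ and the pattern. By \eqref{eq:sizes} its matrix has size $d^a\times d^a$. We write this matrix down, apply it to all $m$ slices with Lemma~\ref{lem:batch}, and store the results together with $X$ and $Y$.

Building the pattern and the matrix takes $O(d^C)$ time. Since $md^a\le nr+d^a$ and $a\eta\le\eps/2$, applying the matrix takes time
\[
O\big((m+d^{ac})\,d^{a(1+\eta)}\big)=O(nrd^{\eps}+d^C).
\]

\paragraph{Query}
Given $j$, define the vector $\Lambda_j(Z)\in\F^R$ by
\[
\Lambda_j(Z)_i=\sum_{(i',j')\in K(i,j)\setminus\{(i,j)\}}(ZY)_{i',j'} .
\]
By Definition~\ref{def:pattern}, this is a linear function of the submatrix $Z_{H_j,*}$ alone. By \eqref{eq:sizes}, its matrix has at most $N=\lceil|R|d^\beta\rceil\le d^{a+1}$ rows and at most $N$ columns. We write this matrix down in $O(d^C)$ time. We then read the rows $H_j$ of every slice and compute $\Lambda_j(Z_1),\dots,\Lambda_j(Z_m)$ with Lemma~\ref{lem:batch}. We have $mN\le2(n+|R|)d^{\eps/2}$ and $N^\eta\le d^{\eps/2}$, so this takes time
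\[
O\big((m+N^c)N^{1+\eta}\big)=O(nd^\eps+d^C).
\]
Finally, \eqref{eq:decode} gives $(Z_qY)_{i,j}=\Sigma(Z_q)_{K(i,j)}-\Lambda_j(Z_q)_i$ for all $q\in[m]$ and $i\in R$. So each entry of the answer needs one more lookup and one subtraction.
\end{proof}

To pass from products to updates we use the logarithmic method \cite{BS80,OL81}. The version we need is proven in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:dynamic}
Let $D=2^L$ and $U\ge n+d$. Suppose that for each power of two $r<D$ there is a product structure for $n\times r$ and $r\times d$ matrices with preprocessing time $O(rU)$ and query time $O(U)$. Suppose also that an $n\times D$ and a $D\times d$ matrix can be multiplied in $O(DU)$ time.

Then, after $O(nd)$ preprocessing, one can support \textsc{Update} and \textsc{Column} in $O((L+1)U)$ time and \textsc{Row} in $O(dD)$ time, all in the worst case.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tall}]
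Pad $d$ to a power of two and let $D=d$. Let $C'$ be the constant of Theorem~\ref{thm:static} for $\eps/2$, and let $U=nd^{\eps/2}+d^{C'}$. That theorem supplies the product structures. Lemma~\ref{lem:batch} with $\eta=\eps/2$ multiplies an $n\times d$ and a $d\times d$ matrix in $O(dU)$ time. Lemma~\ref{lem:dynamic} now gives the claim with $C=C'+1$, as $L+1=O(d^{\eps/2})$.
\end{proof}

\subsection{Square Matrices}

A square matrix has too few slices to treat $\Sigma$ as an arbitrary linear map. We use $a=2$ instead. In this case the class sums can be computed with about one multiplication per class, whatever the class size.

\begin{lemma}\label{lem:sums}
Take the pattern of Lemma~\ref{lem:pattern} with $a=2$. Let $X^{(i)}\in\F^{m\times r}$ for $i\in R$ and $Y^{(j)}\in\F^{r\times m'}$ for $j\in[k]$ be given. Then all $k^2$ matrices
\[
S_K=\sum_{(i,j)\in K}X^{(i)}Y^{(j)}
\]
can be computed in $O(|R|mr)+\tilde O(k^2\mu)$ time, where $\mu$ is the time to multiply an $m\times r$ and an $r\times m'$ matrix.
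\end{lemma}

\begin{proof}
For a row $(s,\psi)$, the assignment $\psi$ has one bit for each $\ell\in[u]$, so we view it as a string in $\{0,1\}^u$. For $x\in[2]^u$, let $A(x,\psi)$ be the sum of $X^{(s,\psi)}$ over all $s$ with $x^s=x$. For a table $\phi$, write $\phi[x]=(\phi(\ell,x_\ell))_{\ell\in[u]}$, and let $\bar x$ be the word that differs from $x$ everywhere. The class of $\phi$ has the sum
\[
S_\phi=\sum_{x\in[2]^u}A(x,\phi[\bar x])\,Y^{(\phi[x])}.
\]
This bilinear map is the $u$-th tensor power of the map for $u=1$. Writing $A_b=A(1,b)$, $B_b=A(2,b)$ and $Y_b=Y^{(b)}$, that map is
\begin{align*}
S_{00}&=(A_0+B_0)Y_0, & S_{01}&=A_1Y_0+B_0Y_1,\\
S_{11}&=(A_1+B_1)Y_1, & S_{10}&=A_0Y_1+B_1Y_0.
\end{align*}

We give an approximate algorithm for it, in the sense of \cite{Bin80}, with four products. Let $t$ be an indeterminate, let $F=A_0+B_0$ and $G=A_1+B_1$, and set
\begin{align*}
P_1&=(F+t^2A_1)Y_0, & P_3&=(F+G)(Y_0+Y_1),\\
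P_2&=(G-tB_0)Y_1, & P_4&=(F+tG)(Y_0+tY_1).
\end{align*}
Then $P_4-tP_3=(1-t)(FY_0-tGY_1)$ and $P_1-tP_2=FY_0-tGY_1+t^2S_{01}$. Therefore
\[
E:=(1-t)(P_1-tP_2)-(P_4-tP_3)=(1-t)\,t^2S_{01}.
\]
Also $P_3-P_1-P_2\equiv FY_1+GY_0=S_{01}+S_{10}$ modulo $t$. So modulo $t^3$ we have
\[
t^2S_{00}\equiv t^2P_1,\quad
t^2S_{11}\equiv t^2P_2,\quad
t^2S_{01}\equiv E,\quad
t^2S_{10}\equiv t^2(P_3-P_1-P_2)-E .
\]

Applying this algorithm recursively for $u$ levels yields $t^{2u}S_\phi$ modulo $t^{2u+1}$ for every table $\phi$. It uses $4^u=k^2$ matrix products. At depth $i$ there are $4^i$ calls, each with $O(4^{u-i})$ additions and scalings of matrices, for a total of $O(uk^2)$. Each of these costs no more than a product. We compute in $\F[t]/(t^{2u+1})$, where an operation takes $O(u^2)$ time, and read off the coefficient of $t^{2u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
We apply Lemma~\ref{lem:dynamic} with $U=n^{1.4745}$ and with $D$ the largest power of two not exceeding $n^{0.527}$. This supports \textsc{Update} and \textsc{Column} in $O(U\log n)$ time. A second copy, which stores $T^\top$, supports \textsc{Row}.

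Fact~\ref{fact:mm} gives $\omega(1,1,0.527)<2.0014=0.527+1.4744$, so the product with inner dimension $D$ takes $O(DU)$ time. It remains to give a product structure for each $r=n^\rho$ with $\rho\le0.527$. For $\rho\le0.474$ we store $X$ and $Y$ and answer a query directly in $O(nr)$ time.

Now let $0.474<\rho\le0.527$. Take the pattern with $a=2$, with $k$ the power of two in $[n^{0.27},2n^{0.27})$, and with $g=\lceil n^{0.586-\rho}\rceil$. It has $|R|=gk$ and is built in $O(n)$ time. Here $1-\beta=\log_2(4/3)>0.415$ and $0.27\cdot0.415>0.112$, so
\begin{equation}\label{eq:fraction}
|H_j|/|R|\le gk^{\beta-1}=O(n^{0.474-\rho}).
\end{equation}
After padding, split the rows of $X$ into matrices $X^{(i)}\in\F^{m\times r}$ for $i\in R$, and the columns of $Y$ into matrices $Y^{(j)}\in\F^{r\times m'}$ for $j\in[k]$. Their dimensions are
\[
m=\lceil n/(gk)\rceil=O(n^{\rho+0.144}),\qquad m'=\lceil n/k\rceil=O(n^{0.73}).
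\]

\paragraph{Preprocessing}
We compute all $S_K$ with Lemma~\ref{lem:sums}. The term $O(|R|mr)$ is $O(nr)$. The other term, divided by $r$, has exponent
\[
0.54+\omega(\rho+0.144,\ \rho,\ 0.73)-\rho .
\]
This is convex in $\rho$, so it suffices to check the two endpoints. Fact~\ref{fact:mm} gives
\[
\omega(0.618,0.474,0.73)<1.3893,\qquad \omega(0.671,0.527,0.73)<1.4609 .
\]
The exponent is thus below $1.4553$ at $\rho=0.474$ and below $1.4739$ at $\rho=0.527$. The preprocessing takes $O(rU)$ time.

\paragraph{Query}
Suppose the queried column of $Y$ is $Y^{(j)}e_q$. We compute the vectors $X^{(i')}Y^{(j')}e_q$ for all $i'\in H_j$ and $j'\in[k]$. This is one product of an $|H_j|m\times r$ and an $r\times k$ matrix, where $|H_j|m=O(n^{1.474-\rho})$ by \eqref{eq:fraction}. Throughout our range of $\rho$,
\[
0.27\cdot1.474<0.474\le(1.474-\rho)\rho,
\]
so the first case of Fact~\ref{fact:mm} gives $\omega(1.474-\rho,\rho,0.27)\le1.474$.

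For each $i\in R$ we then obtain $X^{(i)}Y^{(j)}e_q$ from $S_{K(i,j)}e_q$ by subtracting $g-1$ of these vectors, as in \eqref{eq:decode}. This takes $O(ng)=O(n^{1.112})$ time in total. The query takes $O(U)$ time.
\end{proof}

\section{Applications}\label{sec:applications}

We apply Theorems~\ref{thm:tall} and~\ref{thm:square} to formulas in Section~\ref{sec:formula}, to pivoting in Section~\ref{sec:pivot}, and to the inverse in Section~\ref{sec:inverse}. Section~\ref{sec:fine} discusses which restrictions are necessary. Throughout, $d\le n$, the number $0<\eps\le1$ is arbitrary, and $C$ is the constant of Theorem~\ref{thm:tall}.

\subsection{Tall Matrix Formulas}\label{sec:formula}

Call a formula \emph{$(n,d)$-tall} if the matrix at every node has at most $n$ rows and at most $d$ columns. An example is $AM^{-1}$ with $A\in\F^{n\times d}$ and $M\in\F^{d\times d}$. The proof below reduces every tall formula to this one.

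\begin{theorem}\label{thm:formula}
Let $f$ be an $(n,d)$-tall formula with $O(1)$ nodes. After $O(nd^{1+\eps}+d^C)$ preprocessing, each of the following operations takes $O(nd^\eps+d^C)$ worst-case time, provided that $f$ stays executable:
\begin{itemize}[nosep]
\item replacing a row of any input,
\item adding a rank-one matrix to an input with more than $d$ rows,
\item returning a row or a column of the value of $f$.
\end{itemize}
\end{theorem}

\begin{proof}
First let $f=AM^{-1}$. We store $M^{-1}$ explicitly. We compute $T=AM^{-1}$ with Lemma~\ref{lem:batch} and store it with Theorem~\ref{thm:tall}. Adding $yz^\top$ to $A$ adds $y(z^\top M^{-1})$ to $T$, which is one \textsc{Update}. If $M$ changes to $M+e_pv^\top$, compute $w^\top=v^\top M^{-1}$. Since the new matrix is non-singular, $1+w_p\ne0$, and the Sherman--Morrison identity gives the new values
\[
M^{-1}-\frac{(M^{-1}e_p)\,w^\top}{1+w_p}
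\qquad\text{and}\qquad
T-\frac{(Te_p)\,w^\top}{1+w_p}.
\]
This takes one \textsc{Column}, one \textsc{Update}, and $O(d^2)$ further time.

For general $f$, call a node \emph{long} if it has more than $d$ rows. A long node cannot be inverted or be the right factor of a product, because no node has more than $d$ columns. Hence the parent of a long node is long. If there is no long node, we recompute $f$ in $O(d^3)$ time after each change.

Otherwise, distributivity gives $f=\sum_\ell\pm A_\ell\,f_\ell$. Here $A_\ell$ ranges over the long leaves, and $f_\ell$ is the product of the right factors on the path from $A_\ell$ to the root, or an identity matrix if there are none. All dimensions in $f_\ell$ are at most $d$, and no input occurs in it twice. We maintain the $O(1)$ summands separately.

Fact~\ref{fact:formula} gives $f_\ell=(M^{-1})_{I,J}$ for a matrix $M$ of dimension $O(d)$. Let $A$ have the columns of $A_\ell$ in the positions $I$ and zero columns elsewhere. Then $A_\ell f_\ell=(AM^{-1})_{*,J}$. Replacing a row of an input of $f_\ell$ changes one row of $M$, and each allowed change of $A_\ell$ adds a rank-one matrix to $A$. So the first case applies.
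\end{proof}

\subsection{Pivoting Algorithms}\label{sec:pivot}

Consider the linear program $\max\{c^\top x: Ax=b,\ x\ge0\}$, where $A\in\R^{d\times n}$ has rank $d$. For an ordered basis $B$, let $A_B$ be the corresponding $d\times d$ submatrix. The simplex method works with the transposed tableau, the basic solution and the reduced costs,
\[
T=(A_B^{-1}A)^\top\in\R^{n\times d},\qquad \bar b=A_B^{-1}b,\qquad \bar c=c-Tc_B .
\]

\begin{corollary}\label{cor:simplex}
Suppose a pivot rule takes $O(n)$ time when given $\bar b$, $\bar c$, and $O(1)$ adaptively chosen rows and columns of $T$. Given an initial basis, the simplex method with this rule can be run in $O(nd^\eps+d^C)$ worst-case time per pivot after $O(nd^{1+\eps}+d^C)$ preprocessing. It can also be run in $O(n^{1.475})$ worst-case time per pivot after $O(n^{\omega+\eps})$ preprocessing.
\end{corollary}

\begin{proof}
Compute the initial $T$ by one inversion and one product. Store it with Theorem~\ref{thm:tall}, or pad it to a square matrix and use Theorem~\ref{thm:square}. Store $\bar b$ and $\bar c$ explicitly.

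Suppose variable $i$ enters the basis at position $p$. Query the row $w^\top=e_i^\top T$ and the column $y=Te_p$. The new basis matrix is $A_B(I+(w-e_p)e_p^\top)$, and the second factor has the inverse $I-(w-e_p)e_p^\top/w_p$. The new values are therefore
\[
T-\frac{y\,(w-e_p)^\top}{w_p},\qquad
\bar b-\frac{\bar b_p}{w_p}(w-e_p),\qquad
\bar c-\frac{\bar c_i}{w_p}\,y .
\]
They are obtained with one \textsc{Update} and $O(n)$ further operations.
\end{proof}

The sequence of bases is exactly that of the textbook method. The corollary covers the rules of Dantzig and Bland and the random edge rule, in both the primal and the dual method. It covers the shadow vertex rule if we also keep a second cost vector. It does not cover rules that inspect the whole tableau, such as greatest improvement.

For $n\ge d^C$, a sequence of $d$ adaptive pivots thus takes $O(nd^{1+\eps})$ time, which is little more than reading the linear program once.

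\subsection{Dynamic Matrix Inverse}\label{sec:inverse}

\begin{corollary}\label{cor:inverse}
Let $M\in\F^{n\times n}$ be non-singular at all times, and allow $O(n^{\omega+\eps})$ preprocessing.
\begin{itemize}[nosep]
\item Fix a set $J\subseteq[n]$ of size $d$. One can change any entry of $M$ in a row from $J$, and query any column of $M^{-1}$ with index in $J$, in $O(nd^\eps+d^C)$ worst-case time.
\item One can change any entry of $M$, and query any row or column of $M^{-1}$, in $O(n^{1.475})$ worst-case time.
\end{itemize}
\end{corollary}

\begin{proof}
Store $T=(M^{-1})_{*,J}$ with its columns indexed by $J$, where $J=[n]$ in the second case. Adding $\lambda$ to $M_{i,j}$ for $i\in J$ changes $T$ to
\[
T-\frac{\lambda\,(Te_i)(e_j^\top T)}{1+\lambda T_{j,i}}
\]
by the Sherman--Morrison identity. This takes one call each to \textsc{Column}, \textsc{Row} and \textsc{Update}.
\end{proof}

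By Fact~\ref{fact:formula}, the second bound extends to every formula with $O(1)$ nodes and dimensions at most $n$, under entry updates with row and column queries.

\subsection{Consequences for Fine-Grained Complexity}\label{sec:fine}

The reasoning behind the hinted conjectures of \cite{BNS19} suggests that a product structure must either compute $XY$ in advance, at cost $nd$, or read $X$ during the query, at cost $nr$. For $n\ge d^C$, Theorem~\ref{thm:static} shows that this fails by almost the largest possible margin. Both phases come within a factor $d^\eps$ of their input and output sizes.

Two restrictions in our results cannot simply be dropped. First, the queried vector must be one of the columns of $Y$. Over an infinite field, a straight-line program that computes $Av$ for an arbitrary vector $v$ needs $\Omega(nd)$ operations, even with free preprocessing of $A$ \cite{Win70}. So in that model Theorem~\ref{thm:formula} cannot allow column replacements in the small inputs. In the formula $AM$, one could write $v$ into a column of $M$ and then query $Av$.

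Second, $d$ updates followed by $d$ column queries multiply an $n\times d$ matrix with a $d\times d$ matrix. Theorem~\ref{thm:tall} without the additive term would therefore imply $\omega=2$. For square matrices, the best possible exponent per operation lies between $\omega-1$ and $1.475$, and its value remains open.

\appendix
\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:dynamic}]
Let $y_\tau z_\tau^\top$ be the $\tau$-th update, and let $T^{(t)}$ be the matrix after $t$ updates. We record the vectors of each update. For $0\le\ell\le L$ and $q\ge0$, \emph{block $(\ell,q)$} consists of the updates with $q2^\ell<\tau\le(q+1)2^\ell$. Their sum is a product $XY$ with inner dimension $2^\ell$, where $X$ has the columns $y_\tau$ and $Y$ has the rows $z_\tau^\top$.

Each block has a job. For $\ell<L$, the job builds the product structure for $X$ and $Y$. For $\ell=L$, it writes $T^{((q+1)D)}=T^{(qD)}+XY$ into a new array. Either job takes $O(2^\ell U)$ time. We spread this work evenly over the $2^\ell$ updates that follow the block, so the job ends with update $(q+2)2^\ell$. In particular, $T^{(qD)}$ is available when the job of block $(L,q)$ starts. At most one job per level is running at any time, so an update takes $O((L+1)U)$ time.

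Now consider a query after $t$ updates, and let
\[
t_\ell=2^\ell\cdot\max\{0,\lfloor t/2^\ell\rfloor-1\}.
\]
Every block of level $\ell$ that ends at or before $t_\ell$ has finished its job. The difference $t_\ell-t_{\ell+1}$ is $0$, $2^\ell$ or $2\cdot2^\ell$, and both numbers are multiples of $2^\ell$. So the updates with $t_{\ell+1}<\tau\le t_\ell$ form at most two finished blocks of level $\ell$. Also $t-t_0\le1$.

It follows that $T^{(t)}$ is the sum of the explicit matrix $T^{(t_L)}$, at most $2L$ products with finished structures, and at most one single update. \textsc{Column} adds up the requested column of each of these terms, in $O((L+1)U)$ time. \textsc{Row} reads the row of $T^{(t_L)}$ and applies the $t-t_L<2D$ later updates to it directly, in $O(dD)$ time.
\end{proof}

\end{document}
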